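\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Resolvent expansions at arbitrary thresholds of perturbed periodic operators}
\author{Claude}
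\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study rapidly decaying perturbations of periodic operators, on graphs and on
Euclidean spaces of any dimension, without any non-degeneracy assumption on the
band functions. We prove that the resolvent has a complete asymptotic expansion
at every energy if the perturbation has finite rank, or if the operator is a
periodic Schr\"odinger operator in the plane. On graphs we determine exactly
the energies at which an expansion exists for all rapidly decaying potentials.
The expansion excludes accumulation of eigenvalues and gives the local decay
rate of the propagator, which is never slower than $1/\log t$. At isotropic
band edges the decay exponent is given by one formula that involves only the
growth of the generalized eigenfunctions.
\end{abstract}

\tableofcontents

\section{Introduction}

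This paper describes the resolvent of
\[
H=H_0+V
\]
near an arbitrary real energy $E$. The free operator $H_0$ is a finite direct
sum of periodic operators, and $V$ is rapidly decaying and may be non-local.
One example is the Schr\"odinger operator on a graph made of finitely many
periodic graphs, of any dimensions, joined through a finite graph. Another is a
periodic Schr\"odinger operator on $\mathbb R^d$ with an impurity. The band
functions may cross, be flat, or have arbitrarily degenerate critical points.

Our first main result is a complete expansion
\begin{equation}\label{intro1}
(H-E-z)^{-1}\sim\sum_{a\in q^{-1}\mathbb Z,\ a\ge-1}z^aG_a(\log z),
\end{equation}
where $q$ is a positive integer and the $G_a$ are rational functions. It holds
at every energy when $V$ has finite rank, in particular for every finite
modification of periodic graphs. For general $V$ it holds when the unbounded
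part of the free resolvent has finite rank. We call such energies
\textit{tame}, and we prove that on graphs this condition is also necessary.
Every energy of a periodic Schr\"odinger operator on $\mathbb R^2$ is tame.
Hence a rapidly decaying impurity in a planar crystal creates only finitely
many eigenvalues, embedded or not, in each bounded interval.

The second main result relates growth in space to decay in time. Suppose that
the bands reach $E$ at finitely many points $k_0$, and leave it at the rate
$|k-k_0|^m$. For a polynomially bounded solution of $Hu=Eu$ let $\gamma(u)$ be
the exponent for which the squared norm of $u$ on $\{L\le|n|<2L\}$ grows like
$L^{m\gamma(u)}$. We prove that the continuous spectral mass within distance
$\eps$ of $E$ is of order $\eps^{\gamma_*}$, up to a power of $\log\eps$, where
\begin{equation}\label{intro2}
\gamma_*=\min_{u\ne0}|\gamma(u)|.
\end{equation}
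At the edge of a gap the local decay rate of $e^{-itH}$ is therefore
$t^{-\gamma_*}$, up to a power of $\log t$. Resonances, slowly decaying bound
states and non-resonant solutions all enter through this formula.

Threshold expansions and their use for time decay go back to Vainberg
\cite{Va} and Jensen--Kato \cite{JK}. Murata \cite{Mu} treated constant
coefficient operators with non-degenerate critical points, and Jensen--Nenciu
\cite{JN} gave a general inversion scheme. Our starting point is the work of
Ito and Jensen on the discrete line \cite{IJ1} and on graphs with infinite rays
\cite{IJ2}, where thresholds are classified by the growth of generalized
eigenfunctions. On $\mathbb Z^d$ the branching of the free resolvent was found
in \cite{IJ3}, and threshold states were studied in \cite{NT}. Recently Chen,
Huang and Yao \cite{CHY} expanded the perturbed resolvent at all thresholds of
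$\mathbb Z^3$. These works rely on the explicit form of the free operator at
its thresholds. For general periodic operators G\'erard \cite{Ge} continued the
resolvent analytically and studied its branching. G\'erard and Nier \cite{GN}
proved a limiting absorption principle away from a discrete set of thresholds,
at which eigenvalues were left free to accumulate. To our knowledge neither
\eqref{intro1} nor \eqref{intro2} was known for perturbations of general
periodic operators.

Several ingredients are borrowed. Expanding integrals by resolution of
singularities is classical \cite{At,AGV}, and diagonalization after blowing up
is due to Kurdyka and Paunescu \cite{KP}. The inversion by Cramer's rule is in
the spirit of \cite{Va,MS}, and self-adjointness is used as in \cite{JN}.
Cutting off solutions to bound spectral measures from below is an idea of
Kiselev and Last \cite{KL}. The planar argument adapts that of Filonov and
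Kachkovskiy \cite{FK}. Unlike \cite{IJ1,IJ2,CHY}, we do not compute the
coefficients, nor the decay of $V$ needed for a given order. We also do not
decide whether all energies of periodic Schr\"odinger operators on
$\mathbb R^d$, $d\ge3$, are tame.

In Section~\ref{s2} we expand the free resolvent. The main results are stated
in Section~\ref{s3}. Section~\ref{s4} contains two estimates for
eigenfunctions, and the theorems are proved in Section~\ref{s5}.
Appendix~\ref{sA} treats planar Schr\"odinger operators and gives examples.

\section{The free operator}\label{s2}

\subsection{Periodic operators}

Let $\cH=\bigoplus_{\alpha=1}^{N}\ell^2(\mathbb Z^{d_\alpha};\mathfrak h_\alpha)$,
where $d_\alpha\ge0$ and the $\mathfrak h_\alpha$ are separable Hilbert spaces.
In each summand we denote the lattice variable by $n$ and set
$\hat f(k)=\sum_ne^{-ik\cdot n}f[n]$. We often drop the index $\alpha$.

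\begin{assumption}\label{ass0}
$H_0=\bigoplus_\alpha H_\alpha$, and under the Fourier transform $H_\alpha$ acts
by self-adjoint operators $h_\alpha(k)$ on $\mathfrak h_\alpha$. The resolvent
$(h_\alpha(k)-i)^{-1}$ is compact and, in operator norm, real analytic in
$k\in\mathbb T^{d_\alpha}$.
\end{assumption}

By Floquet theory this covers $-\Delta+U$ on $\mathbb R^d$ with $U$ real,
bounded and periodic; then $\mathfrak h$ is $L^2$ of a period cell. We speak of
the \textit{graph case} if all $\mathfrak h_\alpha$ have finite dimension. The
summands with $d_\alpha=0$ are then finite graphs, and changing finitely many
edges is a perturbation of finite rank. Two disjoint copies of a graph with
rays arise in this way from a finite graph and several copies of $\mathbb Z$,
so the graphs of \cite{IJ2} are included.

Set $\cH^s=\langle n\rangle^{-s}\cH$, $\cS=\bigcap_s\cH^s$ and
$\cS'=\bigcup_s\cH^s$. Fourier multipliers that are smooth in $k$ are bounded
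on every $\cH^s$. A \textit{weight} is a function $\omega(n)>0$ decaying faster
than every power of $\langle n\rangle$. Each vector of $\cS$ lies in
$\omega\cH$ for some weight $\omega$.

Fix $E\in\mathbb R$. We call $k_0$ a \textit{Fermi point} if
$r=\dim\ker(h(k_0)-E)>0$. For $k$ near $k_0$ the spectral subspace of the $r$
eigenvalues of $h(k)$ close to $E$ has an analytic orthonormal frame
$e(k)\colon\mathbb C^r\to\mathfrak h$. The \textit{effective matrix}
\[
M(k)=e(k)^*\bigl(h(k)-E\bigr)e(k)
\]
is Hermitian and real analytic, and $M(k_0)=0$.

\subsection{Expansion of the free resolvent}

We take $\arg z\in[0,\pi]$. A \textit{rational function} with values in a
Banach space is a polynomial with coefficients in that space divided by a
scalar polynomial.

\begin{definition}
The class $\cA$ consists of the Banach space valued functions $F$ that are
holomorphic in some half-disc $\{|z|<\delta,\ \im z>0\}$, are smooth up to its
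diameter except at $0$, and have the following property. There are
$q\in\mathbb N$ and rational functions $F_a$, $a\in q^{-1}\mathbb Z$, which
vanish for all sufficiently negative $a$, such that for all integers
$\nu,j\ge0$
\begin{equation}\label{defA}
\partial_z^j\Bigl(F(z)-\sum_{a\le\nu}z^aF_a(\log z)\Bigr)=\cO(|z|^{\nu-j})
\quad\text{as }z\to0.
\end{equation}
The \textit{unbounded part} of $F$ consists of the terms with $a<0$ and the
terms of positive degree in the polynomial part of $F_0$. It has
\textit{finite rank} if all coefficients of its numerators do.
\end{definition}

The expansion is unique, and $\cA$ is closed under sums and products. If the
leading term of $F\in\cA$ is $z^ap(\log z)C$, with $p\ne0$ a scalar rational
function and $C$ invertible, the Neumann series shows that $F^{-1}\in\cA$.

We say that a resolvent $R(z)$ has a \textit{complete expansion} at $E$ if
$z\mapsto\omega R(E+z)\omega\in\mathcal B(\cH)$ belongs to $\cA$ for every
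weight $\omega$. By uniqueness the coefficients are then $\omega G_a\omega$,
where $G_a(w)\colon\cS\to\cS'$ does not depend on $\omega$.

\begin{proposition}\label{free}
The free resolvent $R_0(z)=(H_0-z)^{-1}$ has a complete expansion at every
$E\in\mathbb R$, and its coefficients are polynomials in $\log z$. For given
$\nu$ and $j$ the estimate \eqref{defA} holds also with
$\omega=\langle n\rangle^{-s}$, if $s$ is large enough.
\end{proposition}

We first reduce to monomials.

\begin{lemma}\label{mono}
Let $M$ be a real analytic Hermitian $r\times r$ matrix function, and
$J\not\equiv0$ a real analytic function, on a connected open subset of
$\mathbb R^d$. For matrix functions $\Phi\in C^l$ supported in a fixed compact
subset put
\[
I(z)=\int\tr\bigl((M(k)-z)^{-1}\Phi(k)\bigr)\,|J(k)|\,dk,\qquad\im z>0.
\]
Then $I$ is a finite sum of terms $c/z$, of functions holomorphic in a fixed
disc around $0$, and of integrals
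\begin{equation}\label{model}
\int_{(0,\infty)^d}\frac{\psi(y)}{\pm y^\eta-z}\,dy,\qquad
0\ne\eta\in\mathbb N_0^d.
\end{equation}
All terms are linear in $\Phi$, and the decomposition does not depend on $l$.
The terms of the first two kinds are bounded by $C\|\Phi\|_{C^0}$. The
functions $\psi$ have support in a fixed compact subset of $\mathbb R^d$, and
$\|\psi\|_{C^l}\le C_l\|\Phi\|_{C^l}$.
\end{lemma}

\begin{proof}
We use Hironaka's theorem \cite{Hi} in the following form, see \cite{At,AGV}.
Let $F\not\equiv0$ be real analytic near a point of $\mathbb R^d$. Then there is
a proper analytic map $\sigma$ from a real analytic $d$-manifold onto a
neighbourhood of that point, which is a diffeomorphism off
$\{F\circ\sigma=0\}$. Moreover each point of the manifold is the centre of
coordinates $y$ in which $F\circ\sigma$ and the Jacobian of $\sigma$ are
monomials times non-vanishing analytic functions. Partitions of unity and the
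change of variables $\sigma$ replace $I$ by finitely many integrals of the same
form, over such charts, which may be taken as small as we like.

Suppose first that $M=\lambda\,\mathrm{id}$ is scalar. If $\lambda\equiv0$,
then $I=c/z$. Otherwise apply the theorem to $F=\lambda J$. In each chart both
factors of $F$ become monomials times units. If $\lambda$ becomes a unit, the
integral is holomorphic near $z=0$. If not, we absorb the modulus of the unit
into one coordinate and obtain $\lambda=\pm y^\eta$. On each orthant the
modulus of $J$ times the Jacobian is the restriction of a smooth function.
This gives terms \eqref{model}.

We now use induction on $r$. If $M$ is not scalar, let $M'$ be its traceless
part, and apply the theorem to $F=\tr M'^2\ge0$. In each chart $F$ is
$y^{2\eta}$ times a unit. The entries of $M'$ are bounded by $C|y^\eta|$, and
hence are divisible by $y^\eta$. Thus $M'=y^\eta M''$, where $M''$ is analytic,
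Hermitian and traceless, and $M''(0)\ne0$. So $M''(0)$ has at least two
distinct eigenvalues. Near $y=0$ an analytic unitary matrix therefore splits
$M''$, and with it $M$, into smaller blocks. The induction hypothesis applies
to each block.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{free}]
We may treat each summand separately. For $d=0$ the resolvent is meromorphic,
so let $d\ge1$. By a partition of unity in $k$, the form
$\langle f,R_0(E+z)g\rangle$ is a function holomorphic near $z=0$ plus finitely
many integrals as in Lemma~\ref{mono}, with $J=1$ and
\begin{equation}\label{Phi}
\Phi=\chi\,(e^*\hat g)(e^*\hat f)^*,\qquad\chi\in C_c^\infty.
\end{equation}
We have $\|\Phi\|_{C^l}\le C\|f\|_{\cH^s}\|g\|_{\cH^s}$ for $s>l+d/2$. It thus
suffices to expand \eqref{model}, with each coefficient and each remainder
bounded by some $C^l$ norm of $\psi$.

Let $Z(\zeta)=\int_{(0,\infty)^d}y^{-\zeta\eta}\psi(y)\,dy$ for
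$\re\zeta<1/\max\eta_i$. Integration by parts gives, for every $p$,
\[
Z(\zeta)=\prod_{i:\,\eta_i>0}\ \prod_{l=1}^p(\zeta\eta_i-l)^{-1}
\int_{(0,\infty)^d}y^{-\zeta\eta}
\Bigl(\prod_{i:\,\eta_i>0}y_i^p\partial_i^p\Bigr)\psi(y)\,dy.
\]
Hence $Z$ extends meromorphically to $\re\zeta<p/\max\eta_i$, with poles among
the numbers $l/\eta_i$. In vertical strips it is
$\cO(|\im\zeta|^{-p})\|\psi\|_{C^{dp}}$. Put $x=e^{-i\pi}z$ for the upper sign
in \eqref{model}, and $x=z$ for the lower sign. The Mellin inversion formula
for $(1+t)^{-1}$ shows that \eqref{model} equals
\[
\pm\frac1{2\pi i}\int_{\re\zeta=c}\frac{\pi}{\sin\pi\zeta}\,x^{\zeta-1}Z(\zeta)\,d\zeta,
\qquad0<c<1/\max\eta_i.
\]
Away from the integers we have $|x^\zeta/\sin\pi\zeta|\le C|x|^{\re\zeta}$
uniformly for $|\arg x|\le\pi$. So the integral and its first $p-2$ derivatives
in $z$ converge up to the real axis, $z\ne0$. Take $p$ large, and move the line
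of integration to a pole-free line slightly to the right of $\re\zeta=\nu+1$.
The residues are powers $z^a$ times polynomials in $\log z$, where the $a>-1$
are rational with a common denominator. The remaining integral satisfies
\eqref{defA}.
\end{proof}

\begin{definition}
The energy $E$ is \textit{tame} if the unbounded part of the expansion of $R_0$
at $E$ has finite rank.
\end{definition}

Call a Fermi point $k_0$ \textit{regular} if $M=\lambda\,\mathrm{id}$ near
$k_0$ with $\nabla\lambda(k_0)\neq0$, and \textit{singular} otherwise.

\begin{proposition}\label{crit}
If there are only finitely many singular Fermi points, then $E$ is tame.
\end{proposition}

\begin{proof}
The summands with $d=0$ contribute poles of finite rank. For the others, the
preceding proof shows that each coefficient of the unbounded part is a finite
sum of distributions applied to the functions \eqref{Phi}. Suppose that $\Phi$
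is smooth and supported near a regular Fermi point. Taking $\lambda$ as a
coordinate, we see that $I(z)$ is the Cauchy transform of a smooth compactly
supported function, and so is bounded. The same is true away from the Fermi
points. The distributions are therefore supported in a finite set, and the
coefficient depends only on finitely many derivatives of $e^*\hat f$ and
$e^*\hat g$ at finitely many points.
\end{proof}

Thus all energies of the Laplacian on $\mathbb Z^d$ are tame. Isolated conical
points and isolated critical points of any degeneracy are allowed. The energy
of a flat band is not tame.

\section{The perturbed operator}\label{s3}

\subsection{Generalized eigenspace and growth exponents}

\begin{assumption}\label{assV}
$V$ is self-adjoint on $\cH$, and is bounded from $\cH^{-s}$ to $\cH^s$ for
every $s$.
\end{assumption}

Assumptions~\ref{ass0} and \ref{assV} are in force from now on. If $c_s>0$
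decreases fast enough and $\omega^{-1}=\sum_{s=0}^\infty c_s\langle n\rangle^s$,
then $\omega$ is a weight and
\begin{equation}\label{fact}
V=\omega W\omega,\qquad W=W^*\in\mathcal B(\cH).
\end{equation}
Every larger weight also gives such a factorization. Let $H=H_0+V$ and
$R(z)=(H-z)^{-1}$, and let $\sP$ be the orthogonal projection onto $\ker(H-E)$.
The \textit{generalized eigenspace} is
\[
\tE=\{u\in\cS';\ (H-E)u=0\},
\]
where the equation is tested against $(H_0-i)^{-1}\cS$. Its elements in $\cH$
are the eigenvectors. For a weight $\omega$ we put
\[
\mu(\eps)=\bigl\|\omega\,1_{\{0<|H-E|\le\eps\}}\,\omega\bigr\|.
\]
We call $E$ a \textit{gap edge} if $(E-\delta,E)$ or $(E,E+\delta)$ lies in the
resolvent set of $H_0$ for some $\delta>0$.

\begin{definition}
The energy $E$ is \textit{isotropic of order} $m\in\mathbb N$ if the summands
with $d_\alpha\ge1$ have a finite, non-zero number of Fermi points, and near
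each such point $k_0$
\[
\|M(k)\|\le C|k-k_0|^m,\qquad\|M(k)^{-1}\|\le C|k-k_0|^{-m}.
\]
In this case the \textit{growth exponent} of $u\in\cS'$ is
\[
\gamma(u)=\inf\{\sigma\in\mathbb R;\ u\in\cH^{-m\sigma/2}\}
=\limsup_{L\to\infty}\frac{\log\sum_{L\le|n|<2L}\|u[n]\|^2}{m\log L}
\in[-\infty,\infty).
\]
\end{definition}

Isotropic energies are tame by Proposition~\ref{crit}. Non-degenerate band
edges have $m=2$, and Dirac and Weyl points have $m=1$, provided that no other
Fermi points are present.

\subsection{Main results}

\begin{theorem}\label{T1}
Suppose that $E$ is tame or that $V$ has finite rank. Then $R$ has a complete
expansion at $E$:
\[
R(E+z)\sim\sum_{a\in q^{-1}\mathbb Z,\ a\ge-1}z^aG_a(\log z),\qquad
\lim_{w\to\infty}G_{-1}(w)=-\sP.
\]
The spectrum of $H$ is purely absolutely continuous in a punctured
neighbourhood of $E$, and the unbounded part of the expansion maps $\cS$ into
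$\tE$. If $E$ is tame, the unbounded part and $\sP$ have finite rank.
\end{theorem}

On graphs tameness is the exact condition.

\begin{theorem}\label{T2}
In the graph case suppose that $E$ is not tame. Then for a dense $G_\delta$ set
of non-negative, rapidly decaying multiplication operators $V$, the resolvent
$R$ has no complete expansion at $E$.
\end{theorem}

\begin{theorem}\label{T3}
Under the hypothesis of Theorem~\ref{T1} let $\omega$ be a weight, and let
$\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $E$ and have sufficiently small
support. Set
\[
\mathcal U(t)=e^{itE}\,\omega\,e^{-itH}\chi(H)(1-\sP)\,\omega.
\]
As $t\to+\infty$, either $\mathcal U(t)=\cO(t^{-\infty})$, or
\begin{equation}\label{time}
\mathcal U(t)=t^{-c}(\log t)^{b}\bigl(C+\cO(1/\log t)\bigr)
\end{equation}
with $0\ne C\in\mathcal B(\cH)$, $0\le c\in\mathbb Q$ and $b\in\mathbb Z$, where
$b\le-1$ if $c=0$. If $E$ is a gap edge, then $\mu(\eps)=\cO(\eps^\infty)$ in
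the first case, and $\|\mathcal U(t)\|\asymp\mu(1/t)$ in the second.
\end{theorem}

\begin{theorem}\label{T4}
Suppose that $E$ is isotropic. Then
\[
\gamma_*=\min\{|\gamma(u)|;\ 0\ne u\in\tE\}
\]
exists and is finite, and there is $b\in\mathbb Z$ such that
\[
\mu(\eps)\asymp\eps^{\gamma_*}|\log\eps|^b\quad\text{as }\eps\to0.
\]
If $E$ is also a gap edge, then $\|\mathcal U(t)\|\asymp t^{-\gamma_*}(\log t)^b$.
\end{theorem}

The next two statements carry no spectral hypothesis.

\begin{corollary}\label{C1}
In the graph case let $V$ have finite rank. Then $H$ has finitely many distinct
eigenvalues and no singular continuous spectrum, its resolvent has a complete
expansion at every energy, and for every weight
\[
\|\omega e^{-itH}P_{\mathrm{ac}}(H)\omega\|=\cO(1/\log t).
\]
For the Laplacian on $\mathbb Z^d$ the same holds for every $V$ satisfying
Assumption~\ref{assV}.
\end{corollary}

\begin{proof}
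By Theorem~\ref{T1} and compactness of the spectrum, the weighted resolvent has
smooth boundary values outside a finite set. Use a partition of unity in
energy, Theorem~\ref{T3} near this set, and integration by parts elsewhere.
\end{proof}

\begin{corollary}\label{C2}
Let $H=-\Delta+U+V$ on $\mathbb R^2$, where $U$ and $V$ are real and bounded,
$U$ is periodic, and $V$ decays faster than every power. Then the conclusions
of Theorems~\ref{T1} and \ref{T3} hold at every energy. The eigenvalues of $H$
have finite multiplicity and no finite accumulation point.
\end{corollary}

\begin{proof}
All energies are tame by Propositions~\ref{crit} and \ref{plane}.
\end{proof}

The bound $1/\log t$ in Theorem~\ref{T3} cannot be improved. A $p$-wave
resonance of $-\Delta+V$ on $\mathbb R^2$ produces a term of order
$1/(z\log z)$ in the resolvent \cite{JN}, and hence this rate.

\section{Analysis of eigenfunctions}\label{s4}

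In this section $E$ is isotropic of order $m$, and we normalize $E=0$. We show
that a generalized eigenfunction can be cut off at distance $L$ at an energy
cost of about $L^{-m}$. Conversely, states with energy near $0$ have limits of
controlled growth.

By moving an operator of finite rank from $H_0$ to $V$, we may assume that the
summands with $d_\alpha=0$ are invertible. For each Fermi point choose a smooth
cut-off $0\le\chi\le1$ that equals $1$ near it. We take the supports small and
disjoint. Let $B$ be the column, indexed by the Fermi points, of the Fourier
multipliers $\chi(k)e(k)^*$. Then $\|B\|\le1$ and
\[
BH_0=M(D)B,\qquad H_0B^*=B^*M(D),
\]
where $M(D)$ is the multiplier by smooth extensions of the effective matrices.
The operators
\[
T_j=(1-B^*B)H_0^{-j},\qquad j\ge1,
\]
are bounded Fourier multipliers, smooth in $k$. When we work at one Fermi
point, we move it to $k=0$ by multiplying with a plane wave.

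\subsection{Cutting off a generalized eigenfunction}

In each dimension fix $\theta\in C_c^\infty(\{|x|<2\})$ with $0\le\theta\le1$
and $\theta=1$ for $|x|\le1$. Write $\theta_L=\theta(n/L)$.

\begin{proposition}\label{cut}
Let $u\in\tE$. Then $u-B^*Bu\in\cS$. Put
\[
v_L=B^*(1-\theta_L)Bu,\qquad w_L=u-v_L.
\]
For every weight $\omega$, every $\delta>0$ and every
$\sigma>\max\{\gamma(u),0\}$ we have, as $L\to\infty$,
\[
\|\omega v_L\|=\cO(L^{-\infty}),\qquad
\|w_L\|^2=\cO(L^{m\sigma}),\qquad
\|1_{\{|H|>L^{\delta-m}\}}w_L\|=\cO(L^{-\infty}).
\]
\end{proposition}

\begin{proof}
Since $H_0u=-Vu\in\cS$, we have $u-B^*Bu=-T_1Vu\in\cS\cap D(H)$. Hence
$w_L=-T_1Vu+B^*\theta_LBu$ lies in $D(H)$ and obeys the second bound. Put
\[
v^{(j)}=B^*M(D)^j(1-\theta_L)Bu,\qquad j\ge0.
\]
If $u\in\cH^{-s_0}$, then $\|v^{(j)}\|_{\cH^{-s}}=\cO(L^{s_0-s})$ for all
$s>s_0$. This gives the first bound, and also
$\|Vv^{(j)}\|=\cO(L^{-\infty})$. As $M(D)Bu=-BVu\in\cS$, we have
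$v^{(j)}\in D(H)$ for $j\ge1$.

We claim that, with $C_1$ independent of $j$,
\begin{equation}\label{gain}
\|v^{(j)}\|=\cO(L^{C_1-jm})\quad\text{for all large }j.
\end{equation}
Let $f$ be the component of $Bu$ at one Fermi point. Then $M\hat f$ is smooth,
so isotropy gives $|\partial^\beta\hat f(k)|\le C_\beta|k|^{-m-|\beta|}$ for
small $k\ne0$. Also $\hat f$ is a distribution of finite order. Consequently
there is $C_0$ such that $(e^{ik}-1)^\beta\hat f\in C^{|\beta|-C_0}$ for all
multi-indices with $|\beta|\ge C_0$. After enlarging $C_0$, the lattice
differences of $f$ therefore satisfy
\[
|\nabla^\beta f[n]|\le C_\beta\langle n\rangle^{C_0-|\beta|}\quad\text{for all }\beta.
\]
By the Leibniz rule $(1-\theta_L)f$ obeys the same bounds, uniformly in $L$,
and it vanishes for $|n|\le L$. Since $M^j$ vanishes to order $jm$ at $0$, we
can write $\chi M^j=\sum_{|\beta|=jm}c_\beta(k)(e^{ik}-1)^\beta$ with smooth
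$c_\beta$. This proves \eqref{gain}.

Let $\eps=L^{\delta-m}$ and $Q=1_{\{|H|>\eps\}}$. We have
$Hw_L=-v^{(1)}-Vv^{(0)}$ and $Hv^{(j)}=v^{(j+1)}+Vv^{(j)}$. Using
$\|Qg\|\le\eps^{-1}\|QHg\|$ repeatedly, we obtain
\[
\|Qw_L\|\le\eps^{-j}\|v^{(j)}\|+\cO(L^{-\infty})=\cO(L^{C_1-j\delta})
\]
for every large $j$.
\end{proof}

\subsection{Growth of spectrally localized states}

\begin{proposition}\label{apriori}
Let $\sigma>0$. For small $\eps>0$ let $\psi_\eps$ lie in the range of
$1_{\{|H|\le2\eps\}}$, and put $\psi^{(j)}=(H/\eps)^j\psi_\eps$. Suppose that
$\|\psi_\eps\|^2=\cO(\eps^{-\sigma})$, and that $\omega\psi^{(j)}$ is bounded
in $\cH$ for each weight $\omega$ and each $j\ge0$. Then $\psi_\eps$ is bounded
in $\cH^{-\tau}$ for every $\tau>m\sigma/2$.
\end{proposition}

\begin{proof}
Put $\varrho=\eps^{1/m}$ and $\tau_0=m\sigma/2$. Then
$\|\psi^{(j)}\|=\cO(\varrho^{-\tau_0})$. By \eqref{fact} the vectors
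$V\psi^{(j)}$ are bounded in $\cS$, and
\begin{equation}\label{chain}
H_0\psi^{(j)}=\eps\psi^{(j+1)}-V\psi^{(j)}.
\end{equation}
Fix $l$ with $ml\ge\tau$. Iterating \eqref{chain} gives
\[
(1-B^*B)\psi_\eps=\eps^lT_l\psi^{(l)}-\sum_{j<l}\eps^jT_{j+1}V\psi^{(j)},
\]
which is bounded in $\cH$. It remains to bound $B\psi_\eps$.

At one Fermi point let $\phi_j$ and $g_j$ be the Fourier transforms of the
components of $B\psi^{(j)}$ and $BV\psi^{(j)}$. The $g_j$ are bounded in
$C^\infty$, and $M\phi_j=\eps\phi_{j+1}-g_j$. Hence
\[
\|g_j\|_{L^2(|k|\le\varrho)}\le C\varrho^{m-\tau_0}.
\]
Write $g_j=\sum_{|\beta|<m}c_\beta k^\beta+\cO(|k|^m)$. By scaling and the
equivalence of norms on polynomials of degree less than $m$,
\[
|c_\beta|\le C\min\{1,\varrho^{m-\tau_0-d/2-|\beta|}\}.
\]
For either sign of the last exponent it follows that
$|g_j(k)|\le C|k|^{m-\tau_0-d/2}$ when $|k|\ge\varrho$. In that region we use
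\[
\phi_0=\eps^lM^{-l}\phi_l-\sum_{j<l}\eps^jM^{-j-1}g_j
\]
to obtain
\[
|\phi_0(k)|\le C(\varrho/|k|)^{ml}|\phi_l(k)|+C|k|^{-\tau_0-d/2}.
\]
For $|k|\le\varrho$ we use only $\|\phi_0\|_{L^2}\le C\varrho^{-\tau_0}$.
Together these give, for $\tau_0<\tau'<\tau$,
\begin{equation}\label{hardy}
\bigl\||k|^{\tau'}\phi_0\bigr\|_{L^2}\le C.
\end{equation}

We may assume $\tau-d/2\notin\mathbb Z$. Let $\varphi$ be a unit vector in the
Sobolev space $H^\tau(\mathbb T^d)$. Let $\varphi_1$ be its Taylor polynomial at
$0$ with the terms of degree less than $\tau-d/2$, and $\varphi_1=0$ if
$\tau<d/2$. The Sobolev embedding, into a H\"older space or into $L^p$
respectively, shows that $|k|^{-\tau'}(\varphi-\varphi_1)$ is bounded in $L^2$
on the support of $\chi$. So $\langle\varphi-\varphi_1,\phi_0\rangle$ is bounded
by \eqref{hardy}. The number $\lang le\varphi_1,\phi_0\rangle$ is a bounded
combination of pairings of $\psi_\eps$ with finitely many fixed vectors of
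$\cS$, and these are bounded by hypothesis. Thus $\phi_0$ is bounded in
$H^{-\tau}(\mathbb T^d)$, as required.
\end{proof}

\section{Implementation of the expansion}\label{s5}

\subsection{The resolvent}

\begin{proof}[Proof of Theorem~\ref{T1}]
It suffices to treat weights for which \eqref{fact} holds. Put
$F(z)=\omega R_0(E+z)\omega$ and $F_V(z)=\omega R(E+z)\omega$. For $\im z>0$ the
resolvent identities give
\begin{equation}\label{res}
F_V=(1+FW)^{-1}F,\qquad(1+FW)^{-1}=1-F_VW=\cO(1/\im z).
\end{equation}
By Assumption~\ref{ass0} the values of $F$ are compact, and hence so are the
coefficients of its expansion.

\smallskip\noindent\textit{Step 1.}
We split $F=F'+F''$. If $V$ has finite rank, take $F''=0$. Otherwise $E$ is
tame. Since the coefficients of $F$ are polynomials in $\log z$, the function
$F$ is its unbounded part, plus a compact operator, plus terms of positive
order in $z$. Let $F'$ be the unbounded part plus a good enough finite rank
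approximation of that compact operator, so that $\|F''W\|\le1/2$ for small $z$.

In both cases $(1+F''W)^{-1}\in\cA$, and $F'W=F'WP$ for a fixed orthogonal
projection $P$ of finite rank. Thus
\[
1+FW=(1+F''W)(1+K),\qquad K=(1+F''W)^{-1}F'W=KP.
\]
Let $T=1+PKP$, acting on the range of $P$. Then $T\in\cA$, and for $\im z>0$
\[
T^{-1}=P(1+K)^{-1}P,\qquad(1+K)^{-1}=1-KT^{-1}P.
\]

\smallskip\noindent\textit{Step 2.}
By \eqref{res} we have $\|T(i\eps)^{-1}\|\le C/\eps$, so that
$|\det T(i\eps)|\ge c\,\eps^{\operatorname{rank}P}$. The expansion of $\det T$
is therefore not identically zero. It has a leading term $z^ap(\log z)$ with
$p\ne0$, and hence $1/\det T\in\cA$. By Cramer's rule $T^{-1}\in\cA$, and so
\begin{equation}\label{FV}
F_V=(1-KT^{-1}P)(1+F''W)^{-1}(F'+F'')\in\cA.
\end{equation}

\smallskip\noindent\textit{Step 3.}
On the imaginary axis $zR(E+z)$ is bounded and tends strongly to $-\sP$. Hence
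$G_a=0$ for $a<-1$, and $G_{-1}(\infty)=-\sP$. The boundary values of $F_V$ are
continuous in a punctured neighbourhood of $0$, which gives absolute
continuity. For $f\in\cS$ and $g\in(H_0-i)^{-1}\cS$ the function
\[
\langle(H-E)g,R(E+z)f\rangle=\langle g,f\rangle+z\langle g,R(E+z)f\rangle
\]
is bounded. So the unbounded part maps $\cS$ into $\tE$.

Finally let $E$ be tame, and use the splitting of Step 1 for tame energies. The
term $(1+F''W)^{-1}F''$ of \eqref{FV} is bounded. Every other term has a factor
$P$ or $F'$, so its coefficients have finite rank. Thus the unbounded part has
finite rank, and so has $\sP$.
\end{proof}

\begin{remark}
An expansion to finite order needs only polynomial decay. Let $\nu\ge3$, let
$s$ be as in Proposition~\ref{free}, and suppose that \eqref{fact} holds with
$\omega=\langle n\rangle^{-s}$. Let $F_\nu$ be the expansion of $F$ to order
$\nu$. By \eqref{res} we have $(1+F_\nu W)^{-1}=\cO(1/|z|)$ on the imaginary
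axis. Steps 1 and 2 then show that this inverse belongs to $\cA$, so the bound
holds in the whole half-disc. By the Neumann series,
$F_V=(1+F_\nu W)^{-1}F_\nu+\cO(|z|^{\nu-3})$. The exponent $s$ does not depend
on $V$.
\end{remark}

\subsection{Necessity of tameness}

\begin{proof}[Proof of Theorem~\ref{T2}]
The non-negative, rapidly decaying functions $V$ on the vertex set form a
complete metric space. For such $V$ put
\[
Y(\eps)=V^{1/2}R_0(E+i\eps)V^{1/2},\qquad
Y_V(\eps)=V^{1/2}(H_0+V-E-i\eps)^{-1}V^{1/2}.
\]
Then $(1+Y)^{-1}=1-Y_V$. For each $j\in\mathbb N$ the set
\[
\mathcal G_j=\bigl\{V;\ \|Y_V(\eps)\|<|\log\eps|/j\text{ for some }0<\eps<1/j\bigr\}
\]
is open.

We show that $\mathcal G_j$ is dense. Let $V$ have finite support, so that $Y$
is a matrix with $\im Y\ge0$. The matrices $X(\eps)=(Y+i)^{-1}$ are bounded,
and tend to a limit $X$ along a sequence $\eps\to0$. For $\tau>0$,
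\[
1-Y_{\tau V}=(1+\tau Y)^{-1}=\bigl(\tau+(1-i\tau)X(\eps)\bigr)^{-1}X(\eps).
\]
The polynomial $\tau\mapsto\det(\tau+(1-i\tau)X)$ does not vanish at $\tau=-i$.
Hence, for all but finitely many $\tau>0$, the operator $Y_{\tau V}$ is bounded
along the sequence, and $\tau V\in\mathcal G_j$. This proves density. By Baire's
theorem the strictly positive $V\in\bigcap_j\mathcal G_j$ form a dense
$G_\delta$ set.

Suppose that $R$ has a complete expansion for such a $V$. Then $Y_V$ has an
expansion too, and $Y_V=o(|\log\eps|)$ along a sequence. So its unbounded part
vanishes, and $Y_V$ converges in norm to a compact operator. For small $\eps$
we can thus write $1-Y_V$ as an operator with inverse of norm at most $2$, plus
a fixed operator of some finite rank $r$. It follows that $Y=(1-Y_V)^{-1}-1$ is
a uniformly bounded operator plus an operator of rank at most $r$.

Divide $Y$ by the largest unbounded monomial $z^a(\log z)^b$ of its expansion,
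and let $\eps\to0$. The corresponding coefficient is a norm limit of operators
of rank at most $r$, so it has rank at most $r$. Subtract this term and repeat.
We find that the unbounded part of $Y$ has finite rank. Since $V$ is strictly
positive, $E$ is tame, which is a contradiction.
\end{proof}

\subsection{Local decay}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $\widetilde F(z)=\omega(R(E+z)+\sP/z)\omega$. By Stone's formula
\[
\mathcal U(t)=\frac1{2\pi i}\int e^{-it\lambda}\chi(E+\lambda)
\bigl(\widetilde F(\lambda+i0)-\widetilde F(\lambda+i0)^*\bigr)\,d\lambda,
\]
with boundary values in the sense of distributions. Insert the expansion to
order $\nu$. The remainder is of class $C^{\nu-1}$ and contributes
$\cO(t^{1-\nu})$.

The explicit terms are holomorphic on the logarithmic covering of a small
punctured disc. Using an almost analytic extension of $\chi$, we move the
contour downwards, with errors $\cO(t^{-\infty})$. The terms of
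$\widetilde F^*$ are boundary values from below and leave nothing. A term
$z^{c-1}G(\log z)$ of $\widetilde F$ leaves a loop around the negative
imaginary axis. After the substitution $z=\zeta/t$ its contribution is
\begin{equation}\label{loop}
\frac{t^{-c}}{2\pi i}\int_{\mathcal C}e^{-i\zeta}\zeta^{c-1}G(\log\zeta-\log t)\,d\zeta
+\cO(t^{-\infty}).
\end{equation}
Here $\mathcal C$ runs up the ray $\arg\zeta=3\pi/2$, clockwise along the unit
circle, and down the ray $\arg\zeta=-\pi/2$. It may be truncated at
$|\zeta|=t^{1/2}$. By Hankel's formula the integral for the full loop with
$G=1$ is
\[
\kappa(c)=\frac1{2\pi i}\int_{\mathcal C}e^{-i\zeta}\zeta^{c-1}\,d\zeta
=-\frac{i^c}{\Gamma(1-c)}.
\]
This function has simple zeros at $c=1,2,\dots$, and no others.

In particular the \textit{Taylor terms}, that is, the constant multiples of
$z^0,z^1,\dots$, contribute nothing. If there are no other terms, then
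$\mathcal U(t)=\cO(t^{-\infty})$. Otherwise let $z^{c-1}G(\log z)$ be the first
term that is not a Taylor term, with $G(w)=C_0w^\ell+\cO(w^{\ell-1})$ and
$C_0\ne0$. If $c\in\mathbb N$, we subtract a constant from $G$ so that
$\ell\ne0$. If $c=0$, then $\ell\le-1$, because the pole $-\sP/z$ has been
removed. Expanding $G$ in \eqref{loop}, we get the leading term
\begin{equation}\label{lead}
\kappa(c)C_0\,t^{-c}(-\log t)^\ell\quad(c\notin\mathbb N),\qquad
\ell\kappa'(c)C_0\,t^{-c}(-\log t)^{\ell-1}\quad(c\in\mathbb N),
\end{equation}
with relative error $\cO(1/\log t)$. All later terms are smaller by a power of
$t$. This proves \eqref{time}.

Let $E$ be a gap edge, say with the gap on its left. The other case is
symmetric. For small $\lambda<0$ the operator $\widetilde F(\lambda)$ is
self-adjoint. So the expansion, rewritten in powers of $-z$ and $\log(-z)$, has
self-adjoint coefficients. The Taylor terms then do not contribute to
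$\im\widetilde F(\lambda+i0)$, and in the first case
$\mu(\eps)=\cO(\eps^\infty)$. In the second case put $-z=\lambda e^{-i\pi}$ with
$\lambda>0$. The leading term of $\im\widetilde F(\lambda+i0)$ is a non-zero
operator times $\lambda^{c-1}|\log\lambda|^{\ell}$ if $c\notin\mathbb Z$, and
times $\lambda^{c-1}|\log\lambda|^{\ell-1}$ if $c\in\mathbb Z$. Integrating over
$0<\lambda<1/t$ gives the order of \eqref{lead} in each case, including $c=0$.
\end{proof}

\subsection{The decay exponent}

\begin{proof}[Proof of Theorem~\ref{T4}]
We normalize $E=0$ as in Section~\ref{s4}.

\smallskip\noindent\textit{Step 1: the spectral density.}
By Theorem~\ref{T1} the density $\rho(\lambda)=\pi^{-1}\im F_V(\lambda+i0)\ge0$
has an expansion as $\lambda\to\pm0$. We claim that it does not vanish to
infinite order on both sides. For a weight satisfying \eqref{fact}, the first
identity in \eqref{res} gives
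\[
\im F=(1+FW)(\im F_V)(1+FW)^*.
\]
So if $\rho$ vanished to infinite order, the free density would too. But let
$\hat f$ be a constant unit vector in $\ker h(k_0)$, for a Fermi point $k_0$. By
isotropy the $H_0$-spectral measure of $f$ gives mass at least $c\,\eps^{d/m}$
to $\{0<|\lambda|\le\eps\}$. This proves the claim. Hence
\begin{equation}\label{dens}
\rho(\pm\lambda)=\lambda^{a-1}|\log\lambda|^{\ell}\bigl(\rho_\pm+o(1)\bigr)
\quad\text{as }\lambda\downarrow0,
\end{equation}
where $a\ge0$, $\ell\in\mathbb Z$, and the $\rho_\pm\ge0$ are not both zero. The
numbers $a$ and $\ell$ can be read off from finitely supported vectors, so they
do not depend on the weight. Integration gives
$\mu(\eps)\asymp\eps^a|\log\eps|^b$, with $b=\ell$ if $a>0$ and $b=\ell+1$ if
$a=0$. In view of Theorem~\ref{T3} it remains to show that $a=\gamma_*$.

\smallskip\noindent\textit{Step 2: every $0\ne u\in\tE$ has $|\gamma(u)|\ge a$.}
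Let $v_L$ and $w_L$ be as in Proposition~\ref{cut}, and let
$\eps=L^{\delta-m}$ with $0<\delta<m$. For finitely supported $f$, that
proposition and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
|\langle f,(1-\sP)w_L\rangle|\le C\mu(\eps)^{1/2}\|(1-\sP)w_L\|+\cO(L^{-\infty}).
\end{equation}

Suppose that $u\notin\cH$, so that $\gamma(u)\ge0$. As $\sP$ has finite rank, we
can choose $f$ with $\sP f=0$ and $\langle f,u\rangle=1$. The left-hand side of
\eqref{CS} then tends to $1$. Hence $\mu(L^{\delta-m})\ge cL^{-m\sigma}$ for all
$\sigma>\gamma(u)$. Letting $\delta\to0$ gives $a\le\gamma(u)$.

Suppose that $u\in\cH$. Choose $f$ with $\sP f=u$. Now
$(1-\sP)w_L=-(1-\sP)v_L$, and therefore
\[
\langle f,(1-\sP)w_L\rangle=\langle u,v_L\rangle+\cO(L^{-\infty}),\qquad
\langle u,v_L\rangle=\|(1-\theta_L)^{1/2}Bu\|^2\ge\|v_L\|^2.
\]
Thus \eqref{CS} yields
\[
\|(1-\theta_L)^{1/2}Bu\|^2\le C\mu(L^{\delta-m})+\cO(L^{-\infty}).
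\]
Since $u-B^*Bu\in\cS$ and $\delta$ is arbitrary, we obtain $\gamma(u)\le-a$.

\smallskip\noindent\textit{Step 3: some $0\ne u\in\tE$ has $|\gamma(u)|\le a$.}
Assume for definiteness that $\rho_+\ne0$. Choose a finitely supported $f$ with
$\rho_+\omega^{-1}f\ne0$, and put
\[
\psi_\eps=\eps^{-a}|\log\eps|^{-\ell}\,1_{[\eps,2\eps]}(H)f.
\]
By \eqref{dens} we have $\|\psi_\eps\|^2=\cO(\eps^{-\sigma})$ for all
$\sigma>a$. Moreover, for every weight and every $j\ge0$,
\[
\omega(H/\eps)^j\psi_\eps\to\Bigl(\int_1^2x^{j+a-1}\,dx\Bigr)\rho_+\omega^{-1}f
\quad\text{in }\cH.
\]
By Proposition~\ref{apriori} the family $\psi_\eps$ is bounded in $\cH^{-\tau}$
for every $\tau>ma/2$. It therefore converges weakly in each of these spaces to
some $u\ne0$, and $\gamma(u)\le a$. As $H\psi_\eps\to0$ when tested against
$\cS$, we have $u\in\tE$.

Suppose that $\gamma(u)<-a$. Then $u\in\cH^\tau$ for some $\tau>ma/2$. In
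particular $u$ is an eigenvector, and is orthogonal to every $\psi_\eps$. Weak
convergence in $\cH^{-\tau}$ now gives
$\|u\|^2=\lim\langle u,\psi_\eps\rangle=0$, a contradiction. Hence
$|\gamma(u)|\le a$.
\end{proof}

\appendix

\section{Examples and applications}\label{sA}

\subsection{Periodic Schr\"odinger operators in the plane}

For band extrema the following finiteness statement is the theorem of
Filonov and Kachkovskiy \cite{FK}. Their use of complex quasi-momenta extends
to all energies.

\begin{proposition}\label{plane}
Let $H_0=-\Delta+U$ on $\mathbb R^2$, with $U$ real, bounded and periodic with
respect to a lattice $\Lambda$. For every $E\in\mathbb R$ there are only
finitely many singular Fermi points.
\end{proposition}

\begin{proof}
For $k\in\mathbb C^2$ and $0\le\tau\le1$ let
$A_\tau(k)=(-i\nabla+k)^2+\tau(U-E)$ on $L^2(\mathbb R^2/\Lambda)$. The operator
$A_\tau(k)(1-\Delta)^{-1}-1$ lies in the Schatten class of order $3$. So the
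regularized determinant
\[
D_\tau(k)=\det\nolimits_3\bigl(A_\tau(k)(1-\Delta)^{-1}\bigr)
\]
is entire in $k$ and continuous in $\tau$. It vanishes exactly where
$A_\tau(k)$ is not invertible. Near a Fermi point, $D_1$ is $\det M$ times a
non-vanishing analytic function. If $\nabla D_1\ne0$ there, then $r=1$ and
$\nabla M\ne0$, so the point is regular. It thus suffices to show that the
analytic set $\Sigma=\{D_1=0,\ \nabla D_1=0\}\subset\mathbb C^2$ is discrete.

Take orthogonal coordinates whose first axis is parallel to a vector of the
dual lattice $\Lambda^*$. The second coordinates of the vectors of $\Lambda^*$
form a group $p\mathbb Z$ with $p>0$. The eigenvalues of $A_0(k)$ are the
products
\begin{equation}\label{symb}
\bigl(k_1+\xi_1+i(k_2+\xi_2)\bigr)\bigl(k_1+\xi_1-i(k_2+\xi_2)\bigr),
\qquad\xi\in\Lambda^*.
\end{equation}
Let $p/8<\re k_2<3p/8$. As functions of $k_1$, the first factors vanish on a
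translate of a lattice, and so do the second factors. The imaginary parts of
the two families of zeros differ by at least $p/4$. All these zeros are
therefore simple and $3\delta$-separated, with $\delta>0$ independent of $k_2$.

Outside the discs of radius $\delta$ around the zeros, both factors in
\eqref{symb} have modulus at least $\delta$. One of them has modulus at least
$|\im k_2|$, because their difference is $2i(k_2+\xi_2)$. If
$\delta\im k_2>\|U-E\|_\infty$, it follows that $A_\tau(k)$ is invertible there
for all $\tau\in[0,1]$. By the argument principle $D_1(\cdot,k_2)$ has exactly
one zero in each disc, counted with multiplicity, and no others. Hence, in all
such coordinates, $k_2$ omits a non-empty open set $\Omega$ on $\Sigma$.

Suppose that $\Sigma$ is not discrete. Then it has an irreducible component
that is a curve, and this curve is the zero set of an entire function $g$.
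Choose the first axis so that $k_2$ is not constant on the curve. Choose
$k_1^0$ with $g(k_1^0,\cdot)\not\equiv0$, and let $\mathsf r(k_2)$ be the distance
from $k_1^0$ to the nearest zero of $g(\cdot,k_2)$. The set $\{g\ne0\}$ is
pseudoconvex. So $-\log\mathsf r$ is subharmonic, or identically $-\infty$, on
the connected set $\{k_2;\ g(k_1^0,k_2)\ne0\}$; see \cite[Section~2.6]{Ho}. It
equals $-\infty$ on $\Omega$, and hence on all of that set. Thus $k_2$ takes
only a discrete set of values on the curve, and so is constant there. This is a
contradiction.
\end{proof}

\subsection{Decay exponents}

A solution of size $|n|^p$ on an end of dimension $d$ has $\gamma=(2p+d)/m$.

On a graph with rays, at $E=0$, we have $d=1$ and $m=2$. Linearly growing
solutions have $\gamma=3/2$, resonances have $\gamma=1/2$, and bound states have
$\gamma=-\infty$. Theorem~\ref{T4} gives the exponent $1/2$ if there is a
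resonance and $3/2$ otherwise, in agreement with the classification of
\cite{IJ2}.

At a non-degenerate edge in three dimensions, solutions of sizes $1$,
$|n|^{-1}$ and $|n|^{-2}$ have $\gamma=3/2$, $1/2$ and $-1/2$. This explains why
a bound state of size $|n|^{-2}$ slows the decay to $t^{-1/2}$ just as a
resonance does, as found for the Laplacian in \cite{JK}. Theorem~\ref{T4} shows
that the same rule holds for any periodic background, and for graphs whose ends
have different dimensions. By the recent theorem of Tao and Yang \cite{TY}, the
gap edges of $-\Delta+U$ on $\mathbb R^d$ are isotropic of order $2$ for generic
$U$, so the rule applies to all of them.

At the Dirac energy of the hexagonal lattice we have $d=2$ and $m=1$. A defect
that supports a solution of size $|n|^{-1}$ has $\gamma_*=0$, so $\mu(\eps)$
tends to zero only logarithmically.

\end{document}
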